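# Four directions suffice: a short proof of the line separator theorem for unit disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmi et al. proved that for any $n$ unit disks with $m$ intersecting pairs, some line meets $O(\sqrt{(m+n)\log n})$ disks and has at most $2n/3$ disks on each side. We give a short counting proof that uses no centerpoint. The proof also removes the logarithm, which makes the bound optimal. The line is horizontal, vertical or diagonal, and is found deterministically in linear time.

## 1. Known results and what is new

Throughout, $D_1,\dots,D_n$ are closed disks of radius 1 in the plane, and $m$ is the number of pairs $i<j$ with $D_i\cap D_j\neq\emptyset$. A line is **$\alpha$-balanced** if each of the two open halfplanes it bounds contains at most $\alpha n$ of the disks.

The main theorem of Carmi, Chiu, Katz, Korman, Okamoto, van Renssen, Roeloffzen, Shiitada and Smorodinsky is the following.

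**Theorem A** [3, Theorem 1]. *Some $2/3$-balanced line meets $O(\sqrt{(m+n)\log n})$ disks. Such a line can be found in $O(n)$ time with probability at least $3/4$.*

They also find an axis-parallel line that meets $O(\sqrt{m+n})$ disks, but it is only $4/5$-balanced [3, Theorem 2]. I know of no later improvement or simpler proof of Theorem A.

More was known for *disjoint* unit disks.

- Alon, Katchalski and Pulleyblank [1] found a halving line that meets $O(\sqrt{n\log n})$ disks.
- Löffler and Mulzer [8] found an axis-parallel $9/10$-balanced line that meets $O(\sqrt n)$ disks.
- Hoffmann, Kusters and Miltzow [6] obtained $O(\sqrt n)$ for every fixed balance $\alpha>1/2$, in deterministic linear time.

Disk graphs also have balanced vertex separators of size $O(\sqrt m)$ (Fox and Pach [4]; see Fox and Tidor [5] for all dimensions), but those separators are not given by lines.

We prove the following strengthening of Theorem A.

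**Theorem 1.** *Some $2/3$-balanced line that is horizontal, vertical or of slope $\pm1$ meets at most $54\sqrt{n+2m}$ disks. Such a line can be found deterministically in $O(n)$ time.*

The deterministic algorithm treats rounding to an integer as a unit-cost operation. Section 3 also gives a randomized version that does no rounding, so Theorem A is recovered without that assumption.

**What is simpler.** The proof in [3] takes a random line through a centerpoint. It first treats disjoint disks, using concentric circles. It then reduces to that case by nine-coloring a grid and sorting the resulting cliques into dyadic size classes. It relies on the centerpoint theorem and on the linear-time centerpoint algorithm of Jadhav and Mukhopadhyay [7].

None of these steps appears below. The existence proof uses only pigeonhole counting and one application of Cauchy–Schwarz, and it needs no case distinction or general position assumption. The only result quoted for the algorithm is that the $r$-th smallest of $n$ numbers can be found deterministically in $O(n)$ time [2].

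A sharper analysis of the original algorithm could not give Theorem 1. There are configurations with a centerpoint through which every line meets $\Omega(\sqrt{m\log(n/\sqrt m)})$ disks [3, Theorem 3].

**Credit.** Averaging over parallel lines in a wide middle strip appears in [8], [6] and [3, Theorem 2]. The idea of using enough directions to force two middle strips to share many points comes from [6], where it is combined with a volume bound for disjoint balls. Counting intersecting pairs by convexity appears in [3, Theorem 2]. The new observation is that these ideas together prove Theorem A without the logarithm, and that rounding the centers to $\mathbb Z^2$ reduces the whole argument to counting.

## 2. The proof

Round the center of $D_i$ to a nearest point $p_i\in\mathbb Z^2$. The center moves by at most $1/\sqrt2$, so $p_i\in D_i$. The points $p_i$ need not be distinct.

Let $r=\lceil n/3\rceil$. For each of the four functions
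$$f\in\{x,\ y,\ x+y,\ x-y\},$$
let $a_f$ be the $r$-th smallest and $b_f$ the $r$-th largest of the integers $f(p_1),\dots,f(p_n)$, counted with repetition. Define the *middle set*
$$M_f=\{\,i: a_f\le f(p_i)\le b_f\,\}.$$
At most $r-1$ indices are excluded at each end, so $|M_f|\ge n-2(r-1)>n/3$. Let $K$ be the largest number of integers in any of the four intervals $[a_f,b_f]$.

**Step 1: some $2/3$-balanced line meets at most $3n/K$ disks.**

Take a function $h$ whose interval contains $K$ integers. Consider the $K$ parallel lines $h=t$, for integers $t\in[a_h,b_h]$.

Each closed side of such a line contains $p_i$ for at least $r$ indices $i$. Since $p_i\in D_i$, the opposite open side contains at most $n-r\le 2n/3$ disks. So all $K$ lines are $2/3$-balanced.

The values of $h$ on a unit disk form an interval of length at most $2\sqrt2<3$, so each disk meets at most three of these lines. On average, therefore, the $K$ lines meet at most $3n/K$ disks each.

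**Step 2: $n/K\le18\sqrt{n+2m}$.**

An index that lies in exactly $d$ middle sets lies in $\binom d2\ge d-1$ of their pairwise intersections. Summing over all indices gives
$$\sum_{\{f,g\}}|M_f\cap M_g|\ \ge\ \sum_f|M_f|-n\ >\ \frac{4n}3-n\ =\ \frac n3. \tag{1}$$
There are six pairs, so $|M_f\cap M_g|>n/18$ for some $f\ne g$.

For $i\in M_f\cap M_g$, each of $f(p_i)$ and $g(p_i)$ has at most $K$ possible values, and these two values determine $p_i$. So grouping these indices by the point $p_i$ gives at most $K^2$ groups, of sizes $n_1,n_2,\dots$. Disks in the same group share a point, so
$$\sum_j n_j^2=\sum_j n_j+2\sum_j\binom{n_j}2\le n+2m.$$
By Cauchy–Schwarz,
$$\frac n{18}\ <\ \sum_j n_j\ \le\ K\sqrt{n+2m}. \tag{2}$$

Together, Steps 1 and 2 give a $2/3$-balanced line that meets at most $54\sqrt{n+2m}$ disks. ∎

## 3. The algorithm

Compute the points $p_i$, and find the eight numbers $a_f,b_f$ by linear-time selection. This identifies the $K$ lines of Step 1.

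Keep a counter for each of the first $\min(K,n)$ of these lines. For each disk, increment the counters of the at most three lines that it meets. Output a line with the smallest count. This takes $O(n)$ time, and the count is at most
$$\frac{3n}{\min(K,n)}=\max\Big(\frac{3n}K,\,3\Big)\le54\sqrt{n+2m}.$$
This completes the proof of Theorem 1. ∎

**A version without rounding.** Rounding can be confined to the analysis. Define $a_f$, $b_f$ and $M_f$ using the centers $z_i$ in place of the points $p_i$. Let $[a_h,b_h]$ be the longest of the four intervals, and let $w$ be its length. Output the line $h=t$ for a uniformly random real $t\in[a_h,b_h]$. This takes $O(n)$ time.

As in Step 1, each open side of the line contains at most $2n/3$ centers, and hence at most $2n/3$ disks. The line meets a given disk with probability at most $\min(1,3/w)\le 6/(w+3)$, where $3/0=\infty$.

Since $|f(p_i)-f(z_i)|\le1$, the integers $f(p_i)$ with $i\in M_f$ take at most $w+3$ values. Thus Step 2 holds with $w+3$ in place of $K$, and the expected number of disks met is at most
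$$\frac{6n}{w+3}\le108\sqrt{n+2m}.$$
By Markov's inequality, the line meets at most $432\sqrt{n+2m}$ disks with probability at least $3/4$.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### Other balances

The same proof works with other sets of directions.

**Proposition 2.** *Let $F$ be a set of $k\ge2$ pairwise linearly independent functions $ux+vy$ with $u,v\in\mathbb Z$. Suppose that each takes at most $c$ integer values on any unit disk. Let $\alpha<1$ satisfy $\delta:=k(2\alpha-1)-1>0$. Then some $\alpha$-balanced line $f=t$ with $f\in F$ meets at most*
$$\frac c\delta\binom k2\sqrt{n+2m}$$
*disks.*

*Proof.* Repeat Section 2 with the functions in $F$ and with $r=\lceil(1-\alpha)n\rceil$. Then $|M_f|>(2\alpha-1)n$. Step 1 gives an $\alpha$-balanced line that meets at most $cn/K$ disks. The left side of (1) now has $\binom k2$ terms and exceeds $\delta n$. Hence (2) becomes $\delta n/\binom k2<K\sqrt{n+2m}$. ∎

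Two choices of $F$ are worth noting.

- Take $F=\{x,y\}$, $c=3$ and $\alpha=4/5$. This gives the axis-parallel separator of [3, Theorem 2], with the bound $15\sqrt{n+2m}$. Any fixed $\alpha>3/4$ also gives $O(\sqrt{m+n})$.

- For $0<\varepsilon<1/2$, take $\alpha=1/2+\varepsilon$, $k=\lceil1/\varepsilon\rceil$ and $F=\{x+jy:0\le j<k\}$. Then $\delta\ge1$, and we may take $c=2k+1$. So some $(1/2+\varepsilon)$-balanced line meets $O(\varepsilon^{-3}\sqrt{m+n})$ disks. This answers the question in the conclusion of [3] of whether the balance $2/3$ can be improved. The dependence on $\varepsilon$ is not optimized.

### Optimality

The standard grid example shows that Theorem 1 is tight up to its constant.

**Proposition 3.** *For all integers $q\ge1$ and $s\ge6$, there are $n=qs^2$ distinct unit disks, with $m+n=\Theta(qn)$, such that every $2/3$-balanced line meets at least $\frac18\sqrt{n+2m}$ of them.*

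*Proof.* For each point of the grid $\{1,\dots,s\}^2$, take $q$ distinct unit disks centered within distance $1/10$ of it. All $q$ contain the closed disk of radius $1/2$ about the grid point, which we call its *core*.

Two disks can intersect only if their grid points are at distance at most $2.2$, and exactly 13 integer vectors have length at most $2.2$. Hence
$$q^2s^2\le n+2m\le13q^2s^2.$$
It therefore suffices to show that a $2/3$-balanced line $\ell$ meets at least $qs/2$ disks.

This is clear if $\ell$ meets at least $s/2$ cores. Otherwise, $\ell$ misses every core in more than $s/2$ rows and in more than $s/2$ columns. These rows and columns together contain more than $3s^2/4$ cores. Their union is connected, because neighboring cores touch, so it lies in one open side of $\ell$. Thus more than $3n/4$ disks meet that side, while at most $2n/3$ are contained in it. So $\ell$ meets more than $n/12\ge qs/2$ disks. ∎
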